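\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\uc}{\underline c}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\avs}[1]{\big\langle #1\big\rangle_{*}}
\newcommand{\avv}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title[A short proof of weak flocking under confinement]{A short proof of weak flocking for the kinetic Cucker--Smale equation with nonconvex confinement}
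\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weak flocking estimates of Ha and Wang for the kinetic Cucker--Smale equation with a possibly nonconvex confining potential and noncompact initial data. Suppose that the communication weight decays no faster than $r^{-\beta}$, where $0<\beta\le2$. One Lyapunov function along characteristics shows that a particle of initial energy $h$ settles in a fixed energy range within a time of order $h^{\beta/2}$. As a result, the fluctuation at time $t$ is bounded by an exponentially small term plus the initial energy carried above a level of order $t^{2/\beta}$. The algebraic rate for polynomial tails and the exponential rate for exponential tails are both immediate from this bound. It holds for every positive coupling strength and all data of finite energy, and it gives exponential decay under a weaker moment condition. We also give a short proof that the algebraic exponent is optimal in dimensions $d\ge2$.
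\end{abstract}

\subjclass[2020]{35Q83, 35B40, 92D50}
\keywords{Hypocoercivity, kinetic Cucker--Smale equation, noncompact support, nonconvex confinement, weak flocking}

\maketitle

\section{Introduction}\label{sec:1}

Flocks of birds and schools of fish reach an ordered motion through mutual adjustment alone. The Cucker--Smale model \cite{CS} describes this by letting each agent relax its velocity toward those of the others. If the agents also attract each other through a potential $W$, their positions and velocities obey
\[
\dot x_i=v_i,\qquad
\dot v_i=\frac1N\sum_{j=1}^N\Big[\kappa\phi(|x_i-x_j|)(v_j-v_i)-\nabla W(x_i-x_j)\Big],\qquad 1\le i\le N,
\]
where $\kappa>0$ is the coupling strength and $\phi$ is the communication weight. A large population is described by a probability measure $\mu_t$ on $\bbr^{2d}$, with spatial marginal $\rho_t$, which solves the kinetic Cucker--Smale equation (see \cite{CFRT,HL,HT} for the case $W=0$):
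\begin{equation}\label{A-1}
\begin{cases}
\displaystyle \partial_t\mu_t+v\cdot\nabla_x\mu_t+\nabla_v\cdot\big[(\cA[\mu_t]-\nabla W*\rho_t)\mu_t\big]=0,\vspace{6pt}\\
\displaystyle \cA[\mu_t](x,v):=\kappa\int_{\bbr^{2d}}\phi(|x-x_*|)(v_*-v)\,\dd\mu_t(x_*,v_*).
\end{cases}
\end{equation}
Throughout the paper, $W\in C^2(\bbr^d)$ is even, $\phi$ is continuous, and there are positive constants $\uc_W,\bar c_W,\nu,\ell,\uc_\phi,\bar c_\phi$ such that
\begin{gather}
\uc_W|x|^2\le W(x)\le\bar c_W|x|^2,\qquad x\cdot\nabla W(x)\ge\nu W(x),\qquad \|D^2W(x)\|\le \ell,\label{A-2}\\
\uc_\phi(1+r^2)^{-\beta/2}\le\phi(r)\le\bar c_\phi,\qquad 0\le\beta\le2.\label{A-3}
\end{gather}
The potential need not be convex. We use the notions of solution and of flocking from \cite{HW}. Below, $\cP_2$ denotes the space of probability measures with finite second moment, endowed with the $2$-Wasserstein distance.

\begin{definition}\label{D1.1}
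A curve $\mu\in C([0,\infty);\cP_2(\bbr^{2d}))$ is a \emph{global Lagrangian solution} to \eqref{A-1} if $\mu_t=Z(t,\cdot)_\#\mu_0$ for a Borel map $Z=(X,V)$ which satisfies, for $\mu_0$-a.e.\ $z=(x,v)$,
\begin{equation}\label{A-4}
\dot X=V,\qquad \dot V=\cA[\mu_t](X,V)-(\nabla W*\rho_t)(X),\qquad Z(0,z)=z.
\end{equation}
It exhibits \emph{weak flocking} if
\[
\cF(t):=\int_{\bbr^{4d}}\big(|x-x_*|^2+|v-v_*|^2\big)\,\dd\mu_t(z)\,\dd\mu_t(z_*)\longrightarrow0\quad\text{as }t\to\infty.
\]
\end{definition}

If the support of $\mu_0$ is unbounded and $\phi$ decays, the communication weight has no positive lower bound on the support. Ha and Wang \cite{HW} showed that weak flocking still takes place, at a rate set by the tail of the initial particle energy
\[
h_0(z):=\tfrac12|v|^2+(W*\rho_0)(x).
\]
For $0<\beta\le2$, they proved that $\cF(t)\lesssim(1+t)^{-2(q-1)/\beta}$ if $h_0$ has a moment of order $q>1$, and that $\cF$ decays exponentially if $h_0$ has an exponential moment. They also proved that the algebraic exponent is optimal for $d\ge2$. Their two upper bounds come from two different arguments, each with several rounds of localization. This suggests the following question:
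\begin{itemize}
\item (Q): Is there one elementary estimate from which both rates follow?
\end{itemize}
We answer (Q) by proving that, for all centered data with finite second moment,
\begin{equation}\label{A-5}
\cF(t)\le C\big(e^{-ct}+\cT(ct)\big),\qquad\text{where}\quad
\cT(s):=\int_{\{(1+h_0)^{\beta/2}\ge s\}}(1+h_0)\,\dd\mu_0 .
\end{equation}
Both rates then follow from Markov's inequality.

The proof rests on a pointwise bound. Let $H$ be one plus the energy of a particle, and let $D$ be its share of the total dissipation. Since the mean velocity vanishes, the Cauchy--Schwarz inequality gives $|V|^2\lesssim H^{\beta/2}D$. We use this bound first to see that the total energy tends to zero. We use it again to see that
\[
H^{1+\beta/2}+\varepsilon X\cdot V
\]
is a Lyapunov function at all high energies at once. It forces $H^{\beta/2}$ to fall at a linear rate until $H$ is of order one. At time $t$, only the particles counted in $\cT(ct)$ can still have high energy, and the usual hypocoercive estimate applies to all others.

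Section~\ref{sec:2} contains the macroscopic identities. Section~\ref{sec:3} states the results and relates them to earlier work. We prove the decay estimates in Section~\ref{sec:4} and their optimality in Section~\ref{sec:5}, and we conclude in Section~\ref{sec:6}. The proofs are self-contained.

\medskip
\noindent\textbf{Gallery of notations:} We write $(X,V)=Z(t,z)$ and $(X_*,V_*)=Z(t,z_*)$. The brackets $\av{\cdot}$, $\avs{\cdot}$ and $\avv{\cdot}$ denote integration against $\mu_0$ in $z$, in $z_*$, and in both variables, respectively. Inside brackets, $\phi$ stands for $\phi(|X-X_*|)$. Thus \eqref{A-4} reads
\[
\dot X=V,\qquad \dot V=A-\avs{\nabla W(X-X_*)},\qquad A:=\kappa\avs{\phi\,(V_*-V)}.
\]
Positive constants $C,c$ may change from line to line. They depend only on $\mu_0$ and the fixed parameters, and not on $t$, $z$ or the choice of solution. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$.

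\section{Preliminaries}\label{sec:2}

In this section, $\mu$ is a global Lagrangian solution whose initial datum is centered, that is, $\int z\,\dd\mu_0=0$.

\subsection{Conservation laws}\label{sec:2.1}
Since $\nabla W(0)=0$, we have $|\dot Z|\le C\big(|Z|+\av{|Z|}\big)$, and $\av{|Z|}$ is locally bounded in time. By Gr\"onwall's lemma, $|Z|+|\dot Z|\le C_T(1+|z|)$ on each interval $[0,T]$. Dominated convergence then shows that characteristics are $C^1$ in time. It also allows us to differentiate under the brackets any $C^1$ function of $(Z,Z_*)$ whose gradient grows at most linearly. This covers every differentiation below.

Both $\phi\,(V_*-V)$ and $\nabla W(X-X_*)$ change sign under $z\leftrightarrow z_*$. Hence $\av{\dot V}=0$, and
\begin{equation}\label{B-1}
\av{V}=\av{X}=0,\qquad t\ge0.
\end{equation}

\subsection{Energy estimate}\label{sec:2.2}
We set
\begin{gather*}
I:=\av{|X|^2},\qquad K:=\av{|V|^2},\qquad P:=\avv{W(X-X_*)},\qquad E:=K+P,\\
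\Lambda:=\kappa\avv{\phi\,|V-V_*|^2},\qquad
S:=2\av{X\cdot V}+\avv{\Phi(|X-X_*|)},\qquad \Phi(r):=\kappa\int_0^rs\phi(s)\,\dd s .
\end{gather*}
By \eqref{B-1}, we have $\avv{|X-X_*|^2}=2I$ and $\avv{|V-V_*|^2}=2K$. So $\cF=2I+2K$ and $2\uc_WI\le P\le2\bar c_WI$, which gives
\begin{equation}\label{B-2}
\min\{2,1/\bar c_W\}\,E\le\cF\le\max\{2,1/\uc_W\}\,E .
\end{equation}
Moreover, $2|\av{X\cdot V}|\le K+I$ and $0\le\Phi(r)\le\kappa\bar c_\phi r^2/2$. Therefore
\begin{equation}\label{B-3}
|S|\le K+\frac{\kappa\bar c_\phi+1}{2\uc_W}\,P\le CE .
\end{equation}

\begin{lemma}[Energy and virial identities]\label{L2.1}
For $t\ge0$, we have
\begin{equation}\label{B-4}
E'=-\Lambda,\qquad S'\le2K-\nu P=(2+\nu)K-\nu E .
\end{equation}
In particular, $E$ is non-increasing, and $I$ and $K$ are bounded.
\end{lemma}

\begin{proof}
We symmetrize in $(z,z_*)$ to get
\begin{align*}
K'&=-\Lambda-\avv{(V-V_*)\cdot\nabla W(X-X_*)}=-\Lambda-P',\\
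2\av{X\cdot V}'&=2K-\kappa\avv{\phi\,(X-X_*)\cdot(V-V_*)}-\avv{(X-X_*)\cdot\nabla W(X-X_*)}.
\end{align*}
The middle term in the second line is $-\avv{\Phi(|X-X_*|)}'$. The last term is at most $-\nu P$ by \eqref{A-2}.
\end{proof}

\subsection{A Gr\"onwall-type lemma}\label{sec:2.3}

\begin{lemma}\label{L2.2}
Suppose that $K\le C_1(\Lambda+\tau)$ on $[0,\infty)$, where $\tau\ge0$ is non-increasing. Then
\[
E(t)\le C\big(E(0)e^{-ct}+\tau(t/2)\big),\qquad t\ge0.
\]
\end{lemma}

\begin{proof}
By \eqref{B-3}, we can fix $\omega>0$ so small that $\omega|S|\le E/2$ and $\omega(2+\nu)C_1\le1$. Then $\cL:=E+\omega S$ lies between $E/2$ and $3E/2$, and \eqref{B-4} gives
\[
\cL'\le-\Lambda+\omega(2+\nu)K-\omega\nu E\le-\tfrac23\omega\nu\cL+\tau .
\]
We integrate over $[t/2,t]$ and use $\cL(t/2)\le\frac32E(0)$.
\end{proof}

\section{Description of main results}\label{sec:3}

\subsection{A framework for weak flocking}\label{sec:3.1}
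Our standing assumptions are the following.
\begin{itemize}
\item $(\cF1)$ (Potential): $W\in C^2(\bbr^d)$ is even and satisfies \eqref{A-2}.
\item $(\cF2)$ (Communication): $\phi$ is continuous and satisfies \eqref{A-3}, and $\kappa>0$.
\item $(\cF3)$ (Initial datum): $\mu_0\in\cP_2(\bbr^{2d})$ is centered.
\end{itemize}
The framework of \cite{HW} is a special case. It asks in addition that $\phi\in C_b^1$, that $\phi(r)\le\bar c_\phi(1+r^2)^{-\beta/2}$, and that $\kappa\uc_\phi>1$.

\subsection{Previous results}\label{sec:3.2}
For compactly supported data, Shu and Tadmor \cite{ST20,ST21} proved flocking under confinement by combining bounds on the particle energy with hypocoercivity. For noncompact data and $W=0$, Ha and Wang \cite{HW25} obtained weak flocking by localizing the dissipation to a time-varying effective region. Markou \cite{M} recently obtained sharp stretched-exponential rates in that setting, using bounds on individual characteristics and atomic examples.

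The closest work is \cite{HW}, whose main results are Theorems~3.3 and~3.4 there. For polynomial tails, it uses an effective region and a time-dependent weight on $S$, and then a bootstrap which retunes both. For exponential tails, it first derives a stretched-exponential rate and a uniform exponential moment. It then follows each characteristic down through dyadic energy annuli, with a separate functional on each annulus and separate estimates for kinetic and potential dominance. Optimality is proved with rotating shells whose radii are chosen recursively.

\subsection{Main results}\label{sec:3.3}
We set
\[
\vartheta:=\frac{\min\{2,1/\bar c_W\}}{\max\{2,1/\uc_W\}},\qquad
M:=\max\Big\{\frac54,\,1+\frac{\kappa\bar c_\phi+1}{8\uc_W}\Big\},\qquad
\lambda:=\frac1M\min\Big\{2\kappa\uc_\phi-\frac12,\,\frac\nu4\Big\}.
\]

\begin{theorem}\label{T3.1}
Assume $(\cF1)$--$(\cF3)$, and let $\mu$ be any global Lagrangian solution to \eqref{A-1}. Then
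\begin{equation}\label{C-1}
\cF(t)\ge\vartheta\,\cF(0)e^{-2\kappa\bar c_\phi t},\qquad t\ge0,
\end{equation}
and the following upper bounds hold for $t\ge0$.
\begin{enumerate}
\item[(i)] If $\beta=0$, then $\cF(t)\le C\cF(0)e^{-ct}$. When $\kappa\uc_\phi>1$, one may take $C=4M/(3\vartheta)$ and $c=\lambda$.
\item[(ii)] If $0<\beta\le2$, then \eqref{A-5} holds, and so $\cF(t)\to0$. If in addition $\int(1+h_0)^q\,\dd\mu_0<\infty$ for some $q>1$, then
\[
\cF(t)\le C(1+t)^{-2(q-1)/\beta}.
\]
\item[(iii)] If $0<\beta\le2$ and $\int\exp\big(a(1+h_0)^{\beta/2}\big)\,\dd\mu_0<\infty$ for some $a>0$, then
\[
\cF(t)\le Ce^{-ct}.
\]
In particular, this holds if $\int e^{ah_0}\,\dd\mu_0<\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3.2}
There is a smooth radial potential $W$ satisfying $(\cF1)$, whose Hessian has a negative eigenvalue somewhere, with the following property. Let $d\ge2$, $q>1$, $0<\beta\le2$, $\kappa>0$ and $\phi(r)=(1+r^2)^{-\beta/2}$. Then \eqref{A-1} has a global Lagrangian solution $\mu_t=\sum_{i\in\bbz}m_i\delta_{z_i(t)}$, with $m_{-i}=m_i$ and $z_{-i}=-z_i$, such that:
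\begin{enumerate}
\item[(1)] $\int(1+h_0)^q\,\dd\mu_0<\infty$, and the support of each $\mu_t$ is unbounded both in $x$ and in $v$.
\item[(2)] There are times $t_n\to\infty$ with $\cF(t_n)\ge cn^{-2}(1+t_n)^{-2(q-1)/\beta}$.
\item[(3)] For every $\delta>0$, $\limsup_{t\to\infty}(1+t)^{2(q-1)/\beta+\delta}\cF(t)=\infty$.
\end{enumerate}
\end{theorem}

\subsection{Comments on previous and main results}\label{sec:3.4}
\begin{enumerate}
\item Theorem~\ref{T3.1} contains \cite[Theorem~3.3]{HW}, and the explicit constants in \eqref{C-1} and (i) are the ones given there. It adds the bound \eqref{A-5}, removes the threshold on $\kappa$, and weakens the moment condition in (iii) when $\beta<2$. Theorem~\ref{T3.2} is \cite[Theorem~3.4]{HW}. The well-posedness theory of \cite{HW} is neither used nor reproved, since Theorem~\ref{T3.1} concerns any given solution and the solution in Theorem~\ref{T3.2} is constructed directly.

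\item Several ingredients are borrowed. The functional $S$ is taken from \cite{HW}, where it is credited to Li and Chen. Lemma~\ref{L2.1} and the computation of the constants in (i) also follow \cite{HW}. The calculation behind \eqref{D-3} appears in \cite[Section~2]{ST21}, where the dissipative term is then dropped. Cross terms along characteristics are used in \cite{ST20}. The ideas of lowering the energy of each particle by such a term, and of using rotating particles for the lower bound, are due to \cite{HW}. Balancing a cross term against a power of the energy is a classical device for nonlinearly damped waves; see \cite{HZ}.

\item The simplification comes from the pointwise bound \eqref{D-2}. It needs no information on tails, so the descent of Proposition~\ref{P4.1} holds for all data of finite energy and serves both tail classes. No moving region, bootstrap, propagation of moments or dyadic decomposition is needed. In Theorem~\ref{T3.2}, Chebyshev's inequality takes the place of the recursive separation of shells.
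\end{enumerate}

\section{Emergence of weak flocking}\label{sec:4}

In this section, we prove Theorem~\ref{T3.1}. Since $\Lambda\le2\kappa\bar c_\phi K\le2\kappa\bar c_\phi E$, we have $E(t)\ge E(0)e^{-2\kappa\bar c_\phi t}$. Together with \eqref{B-2}, this gives \eqref{C-1}.

\subsection{First assertion}\label{sec:4.1}
Let $\beta=0$. Then $\Lambda\ge2\kappa\uc_\phi K$, and Lemma~\ref{L2.2} with $\tau=0$ gives exponential decay. If $\kappa\uc_\phi>1$, then $\avv{\Phi(|X-X_*|)}\ge\kappa\uc_\phi I\ge I$, so that $S\ge-K$. By \eqref{B-3} and \eqref{B-4}, the functional $\cL:=E+S/4$ satisfies
\[
\tfrac34E\le\cL\le ME,\qquad \cL'\le-\big(2\kappa\uc_\phi-\tfrac12\big)K-\tfrac\nu4P\le-\lambda\cL .
\]
Hence $E(t)\le\frac43ME(0)e^{-\lambda t}$, and \eqref{B-2} yields the stated constants. \qed

\subsection{Second and third assertions}\label{sec:4.2}
From now on, $p:=\beta/2\in(0,1]$. Along each characteristic, we set
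\[
H:=1+\tfrac12|V|^2+\avs{W(X-X_*)},\qquad D:=\kappa\avs{\phi\,|V-V_*|^2}.
\]
Thus $H_0:=H(0)=1+h_0$ is $\mu_0$-integrable, and $\av{D}=\Lambda$. By \eqref{A-2} and \eqref{B-1},
\begin{equation}\label{D-1}
\avs{W(X-X_*)}\ge\uc_W\avs{|X-X_*|^2}\ge\uc_W|X|^2 .
\end{equation}

\subsubsection{Preparatory lemmas}

\begin{lemma}[Estimates along characteristics]\label{L4.1}
For $\mu_0$-a.e.\ $z$ and all $t\ge0$,
\begin{align}
|V|^2&\le CH^pD,\label{D-2}\\
\dot H&\le-\tfrac12D+CE,\label{D-3}\\
\frac{\dd}{\dd t}(X\cdot V)&\le-\tfrac\nu2H+CH^pD+C.\label{D-4}
\end{align}
In particular, since $E$ is bounded,
\begin{equation}\label{D-5}
H(t)\le H_0+Ct .
\end{equation}
\end{lemma}

\begin{proof}
\noindent$\bullet$ (Proof of \eqref{D-2}): By \eqref{B-1}, $V=\avs{V-V_*}$. The Cauchy--Schwarz inequality gives
\[
|V|^2\le\avs{\phi^{-1}}\avs{\phi\,|V-V_*|^2}.
\]
By \eqref{A-3}, Jensen's inequality (recall that $p\le1$) and \eqref{D-1},
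\[
\avs{\phi^{-1}}\le\uc_\phi^{-1}\Big(1+\avs{|X-X_*|^2}\Big)^p\le CH^p .
\]

\noindent$\bullet$ (Proof of \eqref{D-3}): We have $\dot H=V\cdot A-\avs{\nabla W(X-X_*)\cdot V_*}$. The identity $2V\cdot(V_*-V)=|V_*|^2-|V|^2-|V-V_*|^2$ gives
\[
V\cdot A\le-\tfrac12D+\tfrac12\kappa\bar c_\phi K .
\]
Since $\avs{V_*}=0$, we may subtract $\nabla W(X)$ in the other term:
\[
\Big|\avs{\nabla W(X-X_*)\cdot V_*}\Big|=\Big|\avs{(\nabla W(X-X_*)-\nabla W(X))\cdot V_*}\Big|\le\ell\sqrt{IK}\le CE .
\]

\noindent$\bullet$ (Proof of \eqref{D-4}): We have $\frac{\dd}{\dd t}(X\cdot V)=|V|^2+X\cdot A-\avs{X\cdot\nabla W(X-X_*)}$. By the Cauchy--Schwarz inequality, $|A|^2\le\kappa\bar c_\phi D$. So Young's inequality and \eqref{D-1} give
\[
X\cdot A\le\tfrac\nu2\avs{W(X-X_*)}+CD .
\]
Next, we use $\avs{X_*}=0$ and \eqref{A-2} to find
\begin{align*}
\avs{X\cdot\nabla W(X-X_*)}
&=\avs{(X-X_*)\cdot\nabla W(X-X_*)}+\avs{X_*\cdot(\nabla W(X-X_*)-\nabla W(X))}\\
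&\ge\nu\avs{W(X-X_*)}-\ell I .
\end{align*}
As $\avs{W(X-X_*)}=H-1-\frac12|V|^2$, it follows that
\[
\frac{\dd}{\dd t}(X\cdot V)\le-\tfrac\nu2H+\big(1+\tfrac\nu4\big)|V|^2+CD+\tfrac\nu2+\ell I .
\]
We conclude by \eqref{D-2}, the bound $H\ge1$ and the boundedness of $I$.
\end{proof}

\begin{lemma}[Decay without a rate]\label{L4.2}
As $t\to\infty$, $E(t)\to0$, uniformly over all solutions with initial datum $\mu_0$.
\end{lemma}

\begin{proof}
Let $T\ge1$ and $t\in[T,2T]$. We use \eqref{D-5} in two ways. If $H_0\le T$, then $H^p\le H\le CT$, and \eqref{D-2} gives $|V|^2\le CTD$. If $H_0>T$, then $|V|^2\le2H\le CH_0$. Therefore
\[
K(t)\le CT\Lambda(t)+C\av{H_0\one_{\{H_0>T\}}}.
\]
By \eqref{B-4}, $\nu E\le(2+\nu)K-S'$. We average this inequality over $[T,2T]$. Since $E'=-\Lambda\le0$ and $S$ is bounded, we obtain
\[
E(2T)\le C_2\big(E(T)-E(2T)\big)+\delta(T),\qquad \delta(T):=\frac CT+C\av{H_0\one_{\{H_0>T\}}}.
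\]
Thus $E(2T)\le\theta E(T)+\delta(T)$, where $\theta:=C_2/(1+C_2)<1$ and $\delta(T)\to0$ as $T\to\infty$. Iteration gives $E(2^n)\to0$ at a rate determined by $\theta$, $\delta$ and $E(0)$. The claim follows because $E$ is non-increasing.
\end{proof}

\subsubsection{Descent of the particle energy}

\begin{proposition}\label{P4.1}
There are constants $R$ and $C_0$ such that, for $\mu_0$-a.e.\ $z$ and all $t\ge0$,
\begin{equation}\label{D-6}
H(t)>R\quad\Longrightarrow\quad H(t)^p+t\le C_0H_0^p .
\end{equation}
\end{proposition}

\begin{proof}
\noindent$\bullet$ Step A (A Lyapunov function): Set
\[
G:=H^{1+p}+\varepsilon X\cdot V .
\]
By \eqref{D-1}, $|X\cdot V|\le CH\le CH^{1+p}$. By \eqref{D-3} and \eqref{D-4},
\[
\dot G\le-\tfrac12H^pD+CEH^p+\varepsilon\big(-\tfrac\nu2H+CH^pD+C\big).
\]
We fix $\varepsilon>0$ so small that $\frac12H^{1+p}\le G\le\frac32H^{1+p}$ and that the terms containing $D$ have a nonpositive sum. Since $H^p\le H$, we are left with $\dot G\le-(\varepsilon\nu/2-CE)H+C$. By Lemma~\ref{L4.2}, there is a time $t_0$, independent of $z$, such that
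\begin{equation}\label{D-7}
\dot G\le-\tfrac14\varepsilon\nu H+C,\qquad t\ge t_0 .
\end{equation}

\noindent$\bullet$ Step B (Integration): Let $Y:=G^{p/(1+p)}$, so that $Y\asymp H^p$ and $\dot Y=\frac p{1+p}G^{-1/(1+p)}\dot G$. Since $G^{1/(1+p)}\asymp H$, it follows from \eqref{D-7} that there is a level $Y_1$ with
\[
\dot Y\le-c\qquad\text{whenever }t\ge t_0\text{ and }Y\ge Y_1 .
\]
In particular, $Y$ cannot cross $Y_1$ upward after time $t_0$. Choose $R$ so that $H>R$ implies $Y>Y_1$. If $t\ge t_0$ and $H(t)>R$, then $Y>Y_1$ on all of $[t_0,t]$. Hence, by \eqref{D-5},
\[
Y(t)+c(t-t_0)\le Y(t_0)\le C(H_0+Ct_0)^p .
\]
As $H_0\ge1$, this gives \eqref{D-6} for $t\ge t_0$. For $t\le t_0$, \eqref{D-6} follows directly from \eqref{D-5} and $H_0\ge1$.
\end{proof}

\subsubsection{Proof of the second and third assertions}
Where $H(t)\le R$, we have $|V|^2\le CD$ by \eqref{D-2}. Where $H(t)>R$, Proposition~\ref{P4.1} gives $|V|^2\le2H\le CH_0$ and $H_0^p\ge t/C_0$. We integrate against $\mu_0$ to get
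\[
K(t)\le C\big(\Lambda(t)+\cT(t/C_0)\big),\qquad t\ge0.
\]
Lemma~\ref{L2.2} and \eqref{B-2} now yield \eqref{A-5}. Since $H_0$ is integrable, $\cT(s)\to0$ as $s\to\infty$, and so $\cF(t)\to0$. Finally, $\cT$ is bounded, and for $s>0$,
\[
\cT(s)\le s^{-(q-1)/p}\av{H_0^q},\qquad \cT(s)\le Ce^{-as/2}\av{e^{aH_0^p}} .
\]
The second bound uses $H_0\le Ce^{aH_0^p/2}$. Inserting these bounds in \eqref{A-5} proves (ii) and (iii). The last claim in (iii) holds because $H_0^p\le1+h_0$. \qed

\section{Optimality of polynomial convergence rate}\label{sec:5}

In this section, we prove Theorem~\ref{T3.2}.

\subsection{An explicit example}\label{sec:5.1}
\noindent$\bullet$ (The potential): Take a smooth function $\psi:[0,\infty)\to[1,3]$ with $\psi=1$ outside $[1/2,2]$ and $\psi(1)=3$, and set
\[
W(x):=\int_0^{|x|}s\psi(s)\,\dd s .
\]
Then $W$ is smooth and radial, and
\[
\nabla W(x)=x+u(x),\qquad u(x):=(\psi(|x|)-1)x,
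\]
where $u$ is smooth and vanishes for $|x|\ge2$. Hence $D^2W$ is bounded. Also $\frac12|x|^2\le W\le\frac32|x|^2$ and $x\cdot\nabla W\ge|x|^2\ge\frac23W$, so $(\cF1)$ holds. The radial eigenvalue of $D^2W$ at $|x|=s$ is $(s\psi(s))'$. It is negative somewhere, because $s\psi(s)$ equals $3$ at $s=1$ and $2$ at $s=2$.

\medskip
\noindent$\bullet$ (The initial datum): Let $e_1,e_2\in\bbr^d$ be orthonormal. For $n\ge1$, set
\[
r_n:=2^{n+2},\qquad z_{\pm n}^0:=\pm(r_ne_1,r_ne_2),\qquad m_{\pm n}:=n^{-2}r_n^{-2q},
\]
and put the remaining mass $m_0:=1-2\sum_{n\ge1}m_n>0$ at $z_0^0:=0$. The measure $\mu_0:=\sum_im_i\delta_{z_i^0}$ is centered and has a finite moment of order $2q$. Since $1+h_0\lesssim1+|z|^2$, we have $\int(1+h_0)^q\,\dd\mu_0<\infty$.

\medskip
\noindent$\bullet$ (The solution): For this datum, \eqref{A-4} is the system
\begin{equation}\label{E-1}
\dot x_i=v_i,\qquad \dot v_i=\sum_{j\in\bbz}m_j\big[\kappa\phi(|x_i-x_j|)(v_j-v_i)-\nabla W(x_i-x_j)\big],\qquad i\in\bbz.
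\end{equation}
Restrict it to $|i|,|j|\le N$. The resulting vector field is smooth, and $|\dot z_i|\le C(|z_i|+\sum_jm_j|z_j|)$ with $C$ independent of $N$. We apply Gr\"onwall's lemma first to $\sum_jm_j|z_j|$ and then to $|z_i|$. This gives a global solution with
\begin{equation}\label{E-2}
|z_i^N|+|\dot z_i^N|\le C_T(1+|z_i^0|)\quad\text{on }[0,T],\text{ uniformly in }N .
\end{equation}
By uniqueness for the finite system, $z_{-i}^N=-z_i^N$. By the Arzel\`a--Ascoli theorem and a diagonal argument, each $z_i^N$ converges locally uniformly to some $z_i$ along a common subsequence. The bound in \eqref{E-2} is square summable against $(m_i)$. So dominated convergence shows that $(z_i)$ solves the integral form of \eqref{E-1}, and that $\mu_t:=\sum_im_i\delta_{z_i(t)}$ is continuous in $\cP_2$. Thus $\mu$ is a symmetric global Lagrangian solution.

\subsection{Proof of Theorem \ref{T3.2}}\label{sec:5.2}

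\begin{lemma}[Persistence of circular orbits]\label{L5.1}
There is $c_0>0$ such that, for all $n\ge1$,
\[
|x_n(t)|\ge r_n/2\quad\text{and}\quad|v_n(t)|\ge r_n/2\qquad\text{for }0\le t\le t_n:=c_0r_n^\beta .
\]
\end{lemma}

\begin{proof}
Write $r:=r_n\ge8$ and $Z=(X,V):=z_n$. By \eqref{B-1},
\[
\dot X=V,\qquad\dot V=-X+g,\qquad g:=\avs{\kappa\phi\,(V_*-V)-u(X-X_*)}.
\]
Let $Z^\circ=(X^\circ,V^\circ)$ solve this system with $g=0$ and the same initial value. It is a circular orbit with $|X^\circ|=|V^\circ|=r$. The unforced flow is an isometry of $\bbr^{2d}$, so Duhamel's formula gives $|Z(t)-Z^\circ(t)|\le\int_0^t|g|\,\dd s$.

Suppose that $|Z-Z^\circ|\le r/2$ at some time. Then $|X|\ge r/2$ and $r/2\le|V|\le3r/2$. Let $B:=\{z_*:|X_*|>r/4\}$. Since $I$ is bounded, Chebyshev's inequality gives $\mu_0(B)\le Cr^{-2}$. Outside $B$, we have $|X-X_*|\ge r/4\ge2$, so that $u(X-X_*)=0$ and $\phi\le(4/r)^\beta$. On $B$, we only use that $\phi$ and $u$ are bounded. As $K$ is bounded and $\beta\le2$, we find
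\[
|g|\le Cr^{-\beta}\big(r+\sqrt K\big)+C\big(r\mu_0(B)+\sqrt{K\mu_0(B)}\big)\le Cr^{1-\beta}+Cr^{-1}\le C_3r^{1-\beta}.
\]
Therefore $|Z-Z^\circ|$ cannot reach $r/2$ before time $r^\beta/(2C_3)$. We take $c_0:=1/(2C_3)$.
\end{proof}

For fixed $t$, we have $t\le t_n$ for all large $n$. So Lemma~\ref{L5.1} shows that the support of $\mu_t$ is unbounded in $x$ and in $v$, which completes (1). Since $\cF=2\sum_im_i|z_i|^2$, the lemma also gives
\[
\cF(t_n)\ge m_nr_n^2=n^{-2}r_n^{-2(q-1)}=n^{-2}(t_n/c_0)^{-2(q-1)/\beta}.
\]
This proves (2). Finally, $t_n$ grows geometrically, so $t_n^\delta/n^2\to\infty$ for every $\delta>0$, and (3) follows. \qed

\section{Conclusion}\label{sec:6}

The algebraic and exponential flocking rates for \eqref{A-1} are two instances of the tail estimate \eqref{A-5}. Both reflect the time of order $h^{\beta/2}$ that a particle of energy $h$ needs to join the flock. Proposition~\ref{P4.1} bounds this time from above, and Lemma~\ref{L5.1} shows that the bound is attained on circular orbits. We have not treated the range $\beta>2$, where our proof of \eqref{D-2} fails. The question of the optimal rate in dimension one, raised in \cite{HW}, is also not addressed here.

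\end{document}
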